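\documentclass[letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vecc}{\mathbf{vec}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F^2_d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\Hinf}{H^\infty(\B^d)}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\one}{\mathbf 1}

\title[Column-row estimates and boundary interpolation]{Sharp column-row
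estimates and boundary Nevanlinna-Pick interpolation in the row ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Augat, Jury and Pascoe showed that the column-row constant for $n$-tuples of
bounded noncommutative functions in the row ball is $\sqrt n$. We prove that for
$n$-tuples of polynomials of degree at most $k$ the constant is
$\min\{n^{1/2},(k+1)^{1/4}\}$, up to a factor of $\sqrt2$. For $n\ge2$ the value
$\sqrt n$ is never attained by polynomials, but it is attained by explicit
rational functions. One sequence of bounded functions attains it for all $n$ at
once, and in fact the algebra contains $B(\ell^2)$ completely isometrically. We
also extend the closed-form Pick criterion of Augat, Jury and Pascoe to every
matrix point of the closed row ball, and show that every solvable problem there
has a rational solution.
\end{abstract}

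\maketitle

\section{Introduction}

\subsection{}
This paper strengthens the two principal results of Augat, Jury and Pascoe
\cite{AJP20}: their closed-form test for noncommutative Pick interpolation, and
their theorem that the column-row property fails in the row ball. They deduce the
second from the first by letting an interpolation node tend to the boundary. We
work on the boundary itself. This gives an exact criterion there, explicit
extremal functions, and the correct order of growth of the column-row constants
in the degree. We begin by describing the two problems and what is known about
them.

\subsection{Pick interpolation in the closed row ball}

Write $\M_n$ and $\M_{s\times t}$ for the complex $n\times n$ and $s\times t$
matrices. For $X=(X_1,\dots,X_d)\in\M_n^d$ put $\|X\|=\|\sum_iX_iX_i^*\|^{1/2}$.
The \emph{row ball} $\B^d$ consists of the tuples, of all sizes, with $\|X\|<1$.
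An \emph{nc function} on $\B^d$ sends each tuple to a matrix of the same size and
respects direct sums and similarities. The bounded nc functions form the algebra
$\Hinf$, and matrices over this algebra carry the supremum norm. We call $X$ an
\emph{irreducible co-isometry} if $\sum_iX_iX_i^*=I$ and the $X_i$ generate
$\M_n$ as a unital algebra.

Given $X$ and a block matrix $Y$, the Pick problem asks for a matrix $F$ over
$\Hinf$ with $\|F\|_\infty\le1$ and $F(X)=Y$. Problems with finitely many nodes
reduce to this one by taking direct sums. For $\|X\|<1$, Ball, Marx and Vinnikov
\cite{BMV18} characterized solvability by the complete positivity of a map; see
\cite{BP26} for a recent proof by commutant lifting. In
\cite[Theorem 3.5]{AJP20} this condition is put in closed form by means of the
\emph{elementary Pick matrix} $P_X$. It is also shown there
\cite[Theorem 3.9]{AJP20} that if $X$ is an irreducible co-isometry, then the
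least norm of a solution of $F(rX)=Y$ tends to $\|Y\|$ as $r\nearrow1$.

Our Theorem~\ref{thm:pick} solves the problem for \emph{every} $X$ with
$\|X\|\le1$, where $F(X)$ is understood as a radial limit. The matrix $P_X$, which
need not exist, is replaced by the two leading Laurent coefficients of $P_{rX}$,
and both are given in closed form. When the problem is solvable, it has a
rational solution. At an irreducible co-isometry we obtain rational interpolants
of norm exactly $\|Y\|$ which depend linearly on $Y$
(Corollary~\ref{cor:linear}).

The criterion is modeled on the boundary Pick matrices of the disk and the
commutative ball \cite{Sar98,Bol02}. In the row ball, Jury, Martin and Shamovich
\cite{JMS22} studied the values of rational inner functions at co-isometries, and
Martin and Shamovich \cite{MS23} used such functions to construct peak states.
For the abstract theory of noncommutative peak interpolation see \cite{Ble12}.

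\subsection{Growth of the column-row constants}

For $f_1,\dots,f_n\in\Hinf$, let $F_\col$ and $F_\row$ be the column and the row
with these entries. Let $C_n$ be the least constant such that
\begin{equation}\label{eq:cr}
\|F_\row\|_\infty\le C_n\|F_\col\|_\infty
\end{equation}
for all such tuples. In any operator algebra $C_n\le\sqrt n$. Hartz \cite{Har23}
proved that the corresponding constants equal $1$ for the multipliers of every
normalized complete Pick space, in particular for the Drury-Arveson space. For
$\Hinf$ with $d\ge2$, on the other hand, $C_n=\sqrt n$
\cite[Theorem 1.1]{AJP20}.

The proof in \cite{AJP20} exhibits no functions, gives no bound on their degree,
and does not decide whether the constant is attained. We know of no later work on
these questions. Homogeneous polynomials of a fixed degree cannot supply
examples, since they span a column Hilbert space \cite[Proposition 16]{Ari94}.

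Define the \textbf{degree $k$ column-row constant} $C_{n,k}$ to be the least
constant in \eqref{eq:cr} for free polynomials $f_1,\dots,f_n$ in
$z_1,\dots,z_d$ of degree at most $k$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $n\ge2$ and $k\ge0$.
\begin{enumerate}[\rm(a)]
\item We have
\[
\tfrac12\min\{n,\sqrt{k+1}\}\le C_{n,k}^2\le\min\{n,\sqrt{k+1}\}.
\]
\item With $m=\lfloor(k+1)/n\rfloor$, we have
\[
n\big(1-(1-\tfrac1n)^m\big)\le C_{n,k}^2<n.
\]
\item Put $V_j=z_2^{j-1}z_1z_2^{n-j}$. The rational functions
\begin{equation}\label{eq:extremal}
f_j=z_2^{n-j}(1-V_j)^{-1}\Big(\sum_{i=1}^n(1-V_i)^{-1}\Big)^{-1},
\qquad j=1,\dots,n,
\end{equation}
satisfy $\|F_\col\|_\infty=1$ and $\|F_\row\|_\infty=\sqrt n$.
\end{enumerate}
\end{theorem}

Thus polynomials of degree at most $k$ satisfy the column-row inequality with
constant $(k+1)^{1/4}$, however many polynomials and variables there are, and the
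exponent $1/4$ is best possible. For large $n$, degree of order $n^2$ is
necessary and sufficient to reach any fixed fraction of $\sqrt n$. Letting
$k\to\infty$ in (b) recovers \cite[Theorem 1.1]{AJP20}.

The extremal tuples for different $n$ can also be fitted together.

\begin{theorem}\label{thm:embed}
For $d\ge2$ there is a weak-$*$ continuous linear complete isometry from
$B(\ell^2)$ into $\Hinf$. In particular, $\Hinf$ contains every separable
operator space completely isometrically, and there is a single sequence
$(\varphi_j)$ in $\Hinf$ whose first $n$ terms have column norm $1$ and row norm
$\sqrt n$ for every $n$.
\end{theorem}

\subsection{Readers' guide}
Section~\ref{sec:prelim} lists the known results that we use. The boundary
criterion is proved in Section~\ref{sec:pick}. Section~\ref{sec:ann} contains an
algebraic lemma, needed only for the strict inequality in
Theorem~\ref{thm:main}(b). Theorem~\ref{thm:main} is proved in
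Section~\ref{sec:main}, and Section~\ref{sec:examples} works out two small
examples. In Section~\ref{sec:seq} we construct a linear interpolation operator
for a sequence of boundary points and deduce Theorem~\ref{thm:embed}.
Section~\ref{sec:remarks} treats growth near the boundary and records what
remains open.

\section{Preliminaries. Multipliers and Choi matrices}\label{sec:prelim}

For a word $w=i_1\cdots i_l$ we write $|w|=l$, $X^w=X_{i_1}\cdots X_{i_l}$ and
$X^{w*}=(X^w)^*$. The Fock space $\F$ has the monomials $z^w$ as an orthonormal
basis, and $L_i$ is left multiplication by $z_i$. Thus $L_i^*L_j=\delta_{ij}I$.
More generally, if no word in a family is a prefix of another, then the
corresponding $L^w$ are isometries with orthogonal ranges.

Each $f\in\Hinf$ is the sum of a power series $\sum_wc_wz^w\in\F$, and acts on
$\F$ by left multiplication as an operator $f(L)$. The map $f\mapsto f(L)$ is a
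complete isometry onto the weak-$*$ closed unital algebra generated by the $L_i$
\cite[Theorem 3.1]{Pop06}; see also \cite{SSS17}. Evaluations at points of $\B^d$
are weak-$*$ continuous and separate the algebra. Hence, on bounded sets, the
weak-$*$ topology is that of pointwise convergence.

If the entries of $F$ are norm limits of polynomials, then $F$ extends
continuously to the closed ball, and $\|F(X)\|\le\|F\|_\infty$ there. By
\cite[Theorem A]{JMS20}, an nc rational function which belongs to $\Hinf$ is such
a limit, and its domain contains a row ball of radius greater than $1$.

For a matrix $D$ put $\vecc(D)=\sum_je_j\otimes De_j$. The involution $\psi$ of
\cite{Pas19} is the linear map on $\M_{n^2}$ given by
$[C\otimes D]^\psi=\vecc(D)\vecc(C)^T$. The \textbf{Choi matrix} of a linear map
$\Psi$ defined on $\M_n$ is $\sum_{i,j}E_{ij}\otimes\Psi(E_{ij})$. If
$\vecc(\Psi(H))=R\vecc(H)$ with $R\in\M_{n^2}$, then the Choi matrix of $\Psi$ is
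$R^\psi$, as one checks on the maps $H\mapsto DHC^T$.

Choi's theorem \cite{Pau02} states that a map between matrix algebras is
completely positive if and only if its Choi matrix is positive semidefinite, if
and only if it has the form $H\mapsto\sum_\nu K_\nu HK_\nu^*$. We need the
following standard consequence.

\begin{lemma}\label{lem:kraus}
If $H\mapsto\sum_\mu J_\mu HJ_\mu^*-\sum_\nu K_\nu HK_\nu^*$ is completely
positive, both sums being finite, then $K_\nu=\sum_\mu u_{\mu\nu}J_\mu$ for some
contractive scalar matrix $(u_{\mu\nu})$.
\end{lemma}

\begin{proof}
Let $J$ and $K$ have columns $\vecc(J_\mu)$ and $\vecc(K_\nu)$. The Choi matrix
of the map is $JJ^*-KK^*$. Since it is positive, $K=Ju$ for a contraction $u$.
\end{proof}

\section{Boundary Pick interpolation and the matrices $A_X$ and $B_X$}
\label{sec:pick}

Fix $X\in\M_n^d$ with $\|X\|\le1$. Under $\vecc$, the map
$\Phi(H)=\sum_iX_iHX_i^*$ is represented by $T=\sum_i\overline{X_i}\otimes X_i$.
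Since $\Phi$ is contractive, $T$ is power bounded, so
$\C^{n^2}=\ker(I-T)\dotplus\ran(I-T)$. Let $T_0$ be the projection onto the first
summand along the second, and let
\[
T_1=(I-T+T_0)^{-1}-T_0 .
\]
Then
\begin{equation}\label{eq:T01}
T_0(I-T)=0,\qquad T_1(I-T)=I-T_0 .
\end{equation}

\begin{definition}
The \textbf{boundary Pick matrices} of $X$ are $A_X=T_0^\psi$ and $B_X=T_1^\psi$.
For $Y\in\M_n\otimes\M_{s\times t}$ and $R\in\M_{n^2}$ we write
\[
\Delta_Y(R)=R\otimes I_s-(I_n\otimes Y)(R\otimes I_t)(I_n\otimes Y)^*.
\]
\end{definition}

Put $v_w=\vecc(X^w)$. For $0<\rho<1$, the elementary Pick matrix of
$\sqrt\rho\,X$ is $P(\rho)=[(I-\rho T)^{-1}]^\psi$. Expanding the inverse, first
as a geometric series and then on the two summands above, gives
\begin{equation}\label{eq:laurent}
P(\rho)=\sum_w\rho^{|w|}v_wv_w^*=\frac{A_X}{1-\rho}+B_X+o(1)
\qquad(\rho\nearrow1).
\end{equation}
In particular $A_X\succeq0$ and $B_X$ is self-adjoint.

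\begin{theorem}\label{thm:pick}
Let $X\in\M_n^d$ with $\|X\|\le1$, let $Y\in\M_n\otimes\M_{s\times t}$, and let
$Q$ be the orthogonal projection onto $\ker A_X\otimes\C^s$. The following are
equivalent.
\begin{enumerate}[\rm(i)]
\item There is $F\in\Hinf\otimes\M_{s\times t}$ with $\|F\|_\infty\le1$ and
$\lim_{r\nearrow1}F(rX)=Y$.
\item $\Delta_Y(A_X)\oplus Q\Delta_Y(B_X)Q\succeq0$, and
$\rank Q\Delta_Y(B_X)Q=\rank\Delta_Y(B_X)Q$.
\item $\Delta_Y(A_X)\oplus\big(\Delta_Y(B_X)+cA_X\otimes I_s\big)\succeq0$ for
some $c\ge0$.
\item There is an $s\times t$ matrix $F$ of nc rational functions, defined on a
row ball of radius greater than $1$, with $\|F\|_\infty\le1$ and $F(X)=Y$.
\end{enumerate}
\end{theorem}

If $\|X\|<1$, then $A_X=0$, $B_X=P_X$ and $Q=I$, and (ii) is the criterion of
\cite[Theorem 3.5]{AJP20}.

\begin{proof}
The implication (iv)$\Rightarrow$(i) is immediate.

(i)$\Rightarrow$(ii). In this part we suppress the tensor factors $I_s$ and
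$I_t$, and write $Y_r=I_n\otimes F(rX)$ and $Y_1=I_n\otimes Y$. For $r<1$ define
the bounded operator $K_r:\F\to\C^{n^2}$ by $K_rz^w=r^{|w|}v_w$. That is,
$K_rh=\vecc h(rX)$. Then $K_rK_r^*=P(r^2)$ and $K_rF(L)=Y_rK_r$, so
\[
P(r^2)-Y_rP(r^2)Y_r^*=K_r\big(I-F(L)F(L)^*\big)K_r^*\succeq0 .
\]
Multiplying by $1-r^2$ and letting $r\nearrow1$ gives $\Delta_Y(A_X)\succeq0$. It
follows that $A_Xv=0$ implies $A_XY_1^*v=0$.

For $v$ with $A_Xv=0$, put $k_v=\sum_wz^w\otimes v_w^*v$. By \eqref{eq:laurent}
and monotone convergence this series is square summable, and
\[
\|k_v\|^2=\langle B_Xv,v\rangle,\qquad K_r^*v\to k_v,\qquad
K_rk_v=P(r)v\to B_Xv .
\]
Taking the limit of each coefficient in $F(L)^*K_r^*v=K_r^*Y_r^*v$, we find
$F(L)^*k_v=k_{Y_1^*v}$. Hence
\[
\langle\Delta_Y(B_X)v,v\rangle=\|k_v\|^2-\|F(L)^*k_v\|^2\ge0,
\]
which says that $Q\Delta_Y(B_X)Q\succeq0$. If this quantity is zero, then
\[
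k_v=F(L)F(L)^*k_v=F(L)k_{Y_1^*v}.
\]
Applying $K_r$ and letting $r\nearrow1$ gives $B_Xv=Y_1B_XY_1^*v$. So
$Q\Delta_Y(B_X)Q$ and $\Delta_Y(B_X)Q$ have the same kernel, and therefore the
same rank.

(ii)$\Rightarrow$(iii). Let $B_{ij}$ be the blocks of $\Delta_Y(B_X)$ relative to
$\ran Q\oplus\ker Q$. By (ii), $B_{11}\succeq0$ and $B_{21}=RB_{11}$ for some
$R$. Thus
\[
\Delta_Y(B_X)=\begin{bmatrix}I\\R\end{bmatrix}B_{11}
\begin{bmatrix}I\\R\end{bmatrix}^*
+\begin{bmatrix}0&0\\0&B_{22}-RB_{11}R^*\end{bmatrix}.
\]
Since $A_X\otimes I_s$ is positive definite on $\ker Q$, every large $c$ will do.

(iii)$\Rightarrow$(iv). We use a lurking contraction argument, as is done for
interior points in \cite{BMV18}. Let $\Phi_0,\Phi_1$ be the maps on $\M_n$
represented by $T_0,T_1$, and put
\[
\Lambda(H)=H\otimes I_s-Y(H\otimes I_t)Y^*,\qquad
\Gamma(H)=\Lambda(\Phi_1(H))+c\,\Phi_0(H)\otimes I_s .
\]
The two summands in (iii) are the Choi matrices of $\Lambda\Phi_0$ and $\Gamma$,
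so these maps are completely positive. Write $\Gamma(H)=G(H\otimes I_N)G^*$ with
$G\in\M_n\otimes\M_{s\times N}$. By \eqref{eq:T01},
$\Gamma-\Gamma\Phi=\Lambda-\Lambda\Phi_0$. In other words,
\[
\Big(\sum_iG(X_iHX_i^*\otimes I_N)G^*+H\otimes I_s\Big)
-\Big(G(H\otimes I_N)G^*+Y(H\otimes I_t)Y^*\Big)
\]
equals $\Lambda\Phi_0(H)$. Lemma~\ref{lem:kraus} now provides a contraction
\[
\begin{bmatrix}(\alpha_i)_{i=1}^d&(\beta_i)_{i=1}^d\\\gamma&\delta\end{bmatrix}
:\C^N\oplus\C^t\to(\C^N)^d\oplus\C^s
\]
such that, with $\alpha(Z)=\sum_iZ_i\otimes\alpha_i$ and
$\beta(Z)=\sum_iZ_i\otimes\beta_i$,
\begin{equation}\label{eq:colligation}
G=G\alpha(X)+I\otimes\gamma,\qquad Y=G\beta(X)+I\otimes\delta .
\end{equation}
Define
\[
F(Z)=I\otimes\delta+(I\otimes\gamma)(I-\alpha(Z))^{-1}\beta(Z),\qquad
U(Z)=\begin{bmatrix}\alpha(Z)&\beta(Z)\\I\otimes\gamma&I\otimes\delta\end{bmatrix}.
\]
For $\|Z\|\le1$ we have $\|U(Z)\|\le1$ and $\|\alpha(Z)\|\le\|Z\|$. If $\|Z\|<1$
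and $x=(I-\alpha(Z))^{-1}\beta(Z)y$, then $U(Z)(x\oplus y)=x\oplus F(Z)y$. Hence
$\|F\|_\infty\le1$. By the result of \cite{JMS20} quoted in
Section~\ref{sec:prelim}, the rational function $F$ extends to a larger ball. It
remains to show that $F(rX)\to Y$.

Write $\alpha=\alpha(X)$ and $\beta=\beta(X)$. Since
$\alpha\alpha^*+\beta\beta^*\preceq I$, every fixed vector of $\alpha^*$ lies in
$\ker\beta^*$. So $\beta=(I-\alpha)R$ for some $R$. The matrices
\[
J_r=(I-\alpha)(I-r\alpha)^{-1}=I-(1-r)\alpha(I-r\alpha)^{-1}
\]
have norm at most $2$, and $J_r\beta=\beta-(1-r)\alpha J_rR\to\beta$. By
\eqref{eq:colligation},
\[
F(rX)=I\otimes\delta+rGJ_r\beta\longrightarrow I\otimes\delta+G\beta=Y.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:linear}
Let $X\in\M_n^d$ be an irreducible co-isometry. There is a linear complete
isometry $\cE:\M_n\to\Hinf$, whose range consists of rational functions, such
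that $\cE(Y)(X)=Y$ for all $Y\in\M_n$.
\end{corollary}

\begin{proof}
The proof of \cite[Theorem 3.9]{AJP20} shows that
$(1-\rho)P(\rho)\to\overline W\otimes I_n$ for a positive definite $W$. So
$A_X=\overline W\otimes I_n$, $Q=0$, and
$\Delta_Y(A_X)=\overline W\otimes(I-YY^*)$. Condition (ii) of
Theorem~\ref{thm:pick} therefore says only that $\|Y\|\le1$.

The row $(E_{i1})_i$ and the column $(E_{1j})_j$ have norm $1$. Choose a
contractive rational row $(g_i)$ and a contractive rational column $(f_j)$ with
these values at $X$, and put $\cE(Y)=\sum_{i,j}g_iY_{ij}f_j$. This map is
completely contractive, and $\cE(Y)(X)=Y$. Since evaluation at $X$ is completely
contractive on the range, $\cE$ is a complete isometry.
\end{proof}

\section{Polynomial annihilators}\label{sec:ann}

In this section $S_1,\dots,S_d$ are operators on a Hilbert space with
$S_i^*S_j=\delta_{ij}I$. We say that a polynomial $p$ \textbf{annihilates} a
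vector $\eta$ if $p(S)\eta=0$. For $p=\sum_wc_wz^w$ and a word $u$, put
$\partial_up=\sum_vc_{uv}z^v$. Then $p=p(0)+\sum_iz_i\,\partial_ip$, and
\begin{equation}\label{eq:shift}
S^{u*}p(S)=(\partial_up)(S)
+\sum_{\substack{u=u'u''\\u''\ne\varnothing}}c_{u'}S^{u''*}.
\end{equation}
Define the (algebraic) spans
\[
D(p)=\spn\{\partial_up:u\ne\varnothing\},\qquad
K(\eta)=\spn\{S^{u*}\eta:u\ne\varnothing\}.
\]
Part (a) of the next lemma is a version of the division argument familiar from
Cohn's theory of free algebras \cite{Coh06}.

\begin{lemma}\label{lem:ann}
Let $\eta\ne0$ be annihilated by some nonzero polynomial, and let $g$ be such a
polynomial of least degree.
\begin{enumerate}[\rm(a)]
\item $g(0)\ne0$, and every polynomial annihilating $\eta$ has the form $hg$ for
a polynomial $h$.
\item $\eta\in K(\eta)$ and $\dim K(\eta)=\dim D(g)$.
\item If $p\ne0$ annihilates $\eta$ and $p(0)=0$, then $\dim D(p)>\dim K(\eta)$.
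\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $p$ annihilates $\eta$ and $p(0)=0$, then each $\partial_ip$ annihilates
$\eta$, by \eqref{eq:shift}. Minimality of the degree gives $g(0)\ne0$. For any
nonzero annihilator $p$ we can therefore write $p=\lambda g+\sum_iz_ip_i$, where
the $p_i$ are annihilators of smaller degree than $p$. Now use induction on the
degree.

(b) Let $p$ be an annihilator with $p(0)\ne0$. By \eqref{eq:shift}, for
$u\ne\varnothing$ the vector $(\partial_up)(S)\eta$ equals $-p(0)S^{u*}\eta$ plus
a combination of vectors $S^{v*}\eta$ with $0<|v|<|u|$. Induction on $|u|$ gives
\begin{equation}\label{eq:KD}
K(\eta)=\{h(S)\eta:h\in D(p)\}.
\end{equation}
Take $p=g$. The elements of $D(g)$ have smaller degree than $g$, so
$h\mapsto h(S)\eta$ is injective on $D(g)$. Also $1\in D(g)$, because $g$ is not
constant. This proves (b).

(c) By repeating the first step of (a), we find $u\ne\varnothing$ such that
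$q=\partial_up$ annihilates $\eta$ and $q(0)\ne0$. Now $D(q)\subseteq D(p)$, and
$q\in D(p)\setminus D(q)$ by degree. By \eqref{eq:KD},
$\dim D(p)>\dim D(q)\ge\dim K(\eta)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The upper bound}
Since $C_{n,k}^2\le n$, the upper bound in (a) follows from the first part of the
next lemma.

\begin{lemma}\label{lem:upper}
Let $f_1,\dots,f_n\in\Hinf$ with $\|F_\col\|_\infty\le1$. If the $f_j$ are
polynomials of degree at most $k$, then $\|F_\row\|_\infty^2\le\sqrt{k+1}$. In
all cases, $\|F_\row(Z)\|^2\le(1-\|Z\|^2)^{-1/2}$ for $Z\in\B^d$.
\end{lemma}

\begin{proof}
Write $f_j=\sum_{w\in\Omega}c_{j,w}z^w$, where $\Omega$ is the set of words of
length at most $k$ in the first case, and the set of all words in the second. Fix
$Z\in\B^d$ and a unit vector $\xi$. Define an operator $R$ on $\C^n$ by
$Re_j=f_j(Z)^*\xi$. Since $Ra=F_\col(Z)^*(\xi\otimes a)$, we have $\|R\|\le1$.

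On the other hand, $R=R_1R_2$ factors through $\ell^2(\Omega)$, where
$R_2e_j=(\overline{c_{j,w}})_w$ and $R_1e_w=Z^{w*}\xi$. The Hilbert-Schmidt norms
of the factors satisfy
\[
\|R_2\|_2^2=\|F_\col(L)1\|^2\le1,\qquad
\|R_1\|_2^2=\sum_{w\in\Omega}\|Z^{w*}\xi\|^2 .
\]
The singular values of $R$ are at most $1$. So, with $\|\cdot\|_1$ the trace
norm,
\[
\|F_\row(Z)^*\xi\|^2=\|R\|_2^2\le\|R\|_1\le\|R_1\|_2\|R_2\|_2\le\|R_1\|_2 .
\]
Finally $\sum_{|w|=l}\|Z^{w*}\xi\|^2\le\|Z\|^{2l}$. Hence $\|R_1\|_2^2$ is at most
$k+1$ in the first case, and at most $(1-\|Z\|^2)^{-1}$ in the second.
\end{proof}

\subsection{The lower bounds and the extremal functions}
Let $X=X^{(n)}\in\M_n^d$ be the \textbf{cyclic point}
\begin{equation}\label{eq:cyclic}
X_1=E_{1n},\qquad X_2=\sum_{j=1}^{n-1}E_{j+1,j},\qquad X_i=0\quad(i>2).
\end{equation}
It satisfies $\sum_iX_iX_i^*=I$, and it is a compression of one of the atomic
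representations of Davidson and Pitts \cite{DP99}. The monomials
$V_j=z_2^{j-1}z_1z_2^{n-j}$ are distinct and have the same length, and a direct
calculation gives
\[
V_i(L)^*V_j(L)=\delta_{ij}I,\qquad V_j(X)=E_{jj},\qquad (X_2^{n-j})^*e_n=e_j .
\]

Let $\one\in\C^n$ be the column of ones, and set
\[
q=1-\tfrac1n,\qquad M=I_n-\tfrac1n\one\one^*,\qquad
\Theta=M\diag(V_1,\dots,V_n).
\]
Here $M$ is an orthogonal projection whose diagonal entries equal $q$. Evaluating
at $L$, we therefore have
\begin{equation}\label{eq:theta}
\Theta^*\Theta=(M_{ij}V_i^*V_j)_{i,j}=qI,\qquad\one^*\Theta=0 .
\end{equation}
Define columns $p^{(m)}=(p^{(m)}_j)_{j=1}^n$ of polynomials by
\[
p^{(0)}=0,\qquad p^{(m)}=\tfrac1n\one+\Theta p^{(m-1)} .
\]

\begin{lemma}\label{lem:lower}
For $m\ge1$, the polynomials $f_j^{(m)}=z_2^{n-j}p_j^{(m)}$ have degree at most
$mn-1$, and
\[
\sum_{j=1}^nf_j^{(m)}(L)^*f_j^{(m)}(L)=(1-q^m)I,\qquad
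f_j^{(m)}(X)^*e_n=(1-q^m)e_j .
\]
\end{lemma}

\begin{proof}
The degree of $p^{(m)}$ is at most $(m-1)n$, which gives the first claim. By
\eqref{eq:theta},
\[
p^{(m)}(L)^*p^{(m)}(L)=\tfrac1nI+q\,p^{(m-1)}(L)^*p^{(m-1)}(L),
\]
and by induction this equals $(1-q^m)I$. Since $L_2$ is an isometry, the first
identity follows.

In coordinates, the recursion at $X$ reads
\[
p_j^{(m)}(X)=\tfrac1nI+E_{jj}p_j^{(m-1)}(X)
-\tfrac1n\sum_iE_{ii}p_i^{(m-1)}(X).
\]
So all these matrices are diagonal, and the $(j,j)$ entry $s_m$ of
$p_j^{(m)}(X)$ satisfies $s_m=\frac1n+qs_{m-1}$. Hence $s_m=1-q^m$, and
$f_j^{(m)}(X)^*e_n=p_j^{(m)}(X)^*e_j=s_me_j$.
\end{proof}

By the lemma, the squared column norm of the $f_j^{(m)}$ is $1-q^m$, and their
squared row norm is at least $n(1-q^m)^2$. Therefore
\begin{equation}\label{eq:lower}
C_{n,k}^2\ge n(1-q^m)\qquad\text{whenever }mn\le k+1 .
\end{equation}
This is the lower bound in (b).

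For the lower bound in (a), let $\nu=\min\{n,\lfloor\sqrt{k+1}\rfloor\}$, so that
$\min\{n,\sqrt{k+1}\}<\nu+1$. Padding a $\nu$-tuple with zeros and using
\eqref{eq:lower} with $m=\nu$, we get
\[
C_{n,k}^2\ge C_{\nu,k}^2\ge\nu\big(1-(1-\tfrac1\nu)^\nu\big)\ge\frac{\nu+1}2 .
\]
Indeed, for $\nu=1,2,3$ the third expression equals $1$, $3/2$, $19/9$. For
$\nu\ge4$ it is at least $(1-e^{-1})\nu\ge5\nu/8\ge(\nu+1)/2$. This completes the
proof of (a).

Since $\|\Theta(L)\|=\sqrt q<1$, the columns $p^{(m)}$ converge in norm to a
column $g$ with $g=\frac1n\one+\Theta g$. By Lemma~\ref{lem:lower}, the functions
$f_j=z_2^{n-j}g_j$ have column norm $1$ and row norm at least $\sqrt n$, hence
exactly $\sqrt n$. The equation for $g$ implies
\[
\sum_jg_j=1,\qquad(1-V_j)g_j=\frac1n\Big(1-\sum_iV_ig_i\Big).
\]
The right side of the second identity does not depend on $j$; call it $u$. On
$\B^d$ we then have $g_j=(1-V_j)^{-1}u$ and
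$\big(\sum_i(1-V_i)^{-1}\big)u=1$. This gives \eqref{eq:extremal} and proves (c).

\subsection{Polynomials are never extremal}
It remains to show that $C_{n,k}^2<n$. Let $\cP_l$ denote the space of
polynomials of degree at most $l$. Suppose $C_{n,k}^2=n$. By compactness there
are $f_1,\dots,f_n\in\cP_k$ with $\|F_\col\|_\infty=1$ and
$\|F_\row\|_\infty^2=n$.

Choose a state on $C^*(L_1,\dots,L_d)$ which takes the value $n$ at
$\sum_jf_j(L)f_j(L)^*$. Its GNS representation yields a tuple $S$ as in
Section~\ref{sec:ann} and a unit vector $\xi$, such that the vectors
$\eta_j=f_j(S)^*\xi$ all have norm $1$. Now $\langle f_j(S)\eta_j,\xi\rangle=1$,
while $\sum_i\|f_i(S)\eta_j\|^2\le1$. Hence
\begin{equation}\label{eq:units}
f_i(S)\eta_j=\delta_{ij}\xi .
\end{equation}
In particular $\eta_1,\eta_2$ are linearly independent, and so are $f_1,f_2$.
Each nonzero vector $a\eta_1+b\eta_2$ of $E=\spn\{\eta_1,\eta_2\}$ is annihilated
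by the nonzero polynomial $bf_1-af_2$, so Lemma~\ref{lem:ann} applies to it.

We claim that $K(\eta)$ is the same space for all nonzero $\eta\in E$. Let
$\eta,\eta'\in E$ be nonzero. By \eqref{eq:units}, $\xi=f(S)\eta$ for some
$f\in\cP_k$. So \eqref{eq:shift} gives $S^{u*}\xi\in K(\eta)$ whenever $|u|>k$.
Since $\eta'$ is a linear combination of vectors $S^{v*}\xi$, also
$S^{u*}\eta'\in K(\eta)$ whenever $|u|>k$. These vectors span $K(\eta')$: by
Lemma~\ref{lem:ann}(b), $\eta'$ is a combination of vectors $S^{v*}\eta'$ with
$v\ne\varnothing$, and this relation can be iterated. Thus
$K(\eta')\subseteq K(\eta)$, and the claim follows by symmetry. Let $N$ be the
dimension of the common space.

Let $l$ be the least integer such that, for every $t\in\C$, some nonzero element
of $\cP_l$ annihilates $\eta_1+t\eta_2$. Then $1\le l\le k$. The linear maps
\[
p\mapsto p(S)(\eta_1+t\eta_2),\qquad p\in\cP_l,
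\]
take values in a fixed finite dimensional space and are affine in $t$. None of
them is injective, so their matrix has a nonzero null vector over the field
$\C(t)$. Clearing denominators and common factors, we obtain
\[
g_t=g^{(0)}+tg^{(1)}+\dots+t^eg^{(e)}\in\cP_l,\qquad g^{(e)}\ne0,
\]
such that $g_t$ is nonzero and annihilates $\eta_1+t\eta_2$ for every $t\in\C$.
Comparing coefficients of $t^{e+1}$ shows that $g^{(e)}$ annihilates $\eta_2$.

By the choice of $l$, the restrictions of these maps to $\cP_{l-1}$ are injective
for some $t$, and hence for all $t$ outside a finite set $\Sigma$. For
$t\notin\Sigma$, then, $g_t$ is an annihilator of least degree, and
$\dim D(g_t)=N$ by Lemma~\ref{lem:ann}(b). The condition $\dim D(p)\le N$ is a
rank condition, so it defines a closed subset of $\cP_l$. It therefore holds for
every $g_t$, and also for $g^{(e)}=\lim_{t\to\infty}t^{-e}g_t$.

By Lemma~\ref{lem:ann}(c), all these polynomials have nonzero constant term. Thus
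the constant term of $g_t$ is a polynomial in $t$ of degree exactly $e$ with no
complex zeros. Hence $e=0$, and $g_t=g^{(0)}$ annihilates $\eta_2$. For
$t\notin\Sigma$, Lemma~\ref{lem:ann}(a) gives $f_2-tf_1=hg^{(0)}$ for some $h$.
But then $\xi=(f_2-tf_1)(S)\eta_2=0$, a contradiction. This completes the proof
of Theorem~\ref{thm:main}.\qed

\section{Examples}\label{sec:examples}

\subsection{A pair of cubic polynomials}
Take $n=m=2$ in Lemma~\ref{lem:lower} and put $\kappa=z_1z_2-z_2z_1$. Up to a
common factor, the two polynomials are
\[
f_1=z_2(2+\kappa),\qquad f_2=2-\kappa .
\]
Since $\kappa(L)^*\kappa(L)=2I$, we have $\|F_\col\|_\infty^2=12$. At
$X=(E_{12},E_{21})$ their values are $3E_{21}$ and $E_{11}+3E_{22}$, so
$\|F_\row\|_\infty^2\ge18$.

\subsection{A reducible boundary point}
Let $X=(E_{11},E_{21})\in\M_2^2$ and $Y=(y_{ij})\in\M_2$. In each positive length
exactly two words have $X^w\ne0$, and their values are $E_{11}$ and $E_{21}$. So
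\eqref{eq:laurent} gives
\[
A_X=E_{11}\otimes I_2,\qquad B_X=\vecc(I)\vecc(I)^*-A_X,\qquad
Q=E_{22}\otimes I_2 .
\]
The positivity condition in Theorem~\ref{thm:pick}(ii) says that $\|Y\|\le1$ and
$y_{12}=0$. The rank condition adds that $Y=y_{22}I$ if $|y_{22}|=1$. Thus
$Y=E_{22}$ has interpolants of norm at most $1+\varepsilon$ for every
$\varepsilon>0$, but none of norm $1$. The rank condition cannot be omitted.

\section{Interpolating sequences and the proof of Theorem \ref{thm:embed}}
\label{sec:seq}

In \cite[Section 8]{AJP20}, sequences of interior points are constructed on which
prescribed strictly contractive values can be interpolated. On the boundary
sequence \eqref{eq:cyclic}, all bounded data can be interpolated, linearly and
with no increase in norm. This is an analog of the classical linear extension
operators of Pehr Beurling and Pe\l czy\'nski; see \cite{DH20} for peak
interpolation by multipliers on the commutative ball. We write $\prod_n\M_n$ for
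the von Neumann algebra of bounded sequences $Y=(Y^{(n)})$ with $Y^{(n)}\in\M_n$.

\begin{theorem}\label{thm:seq}
For $d\ge2$ there is a weak-$*$ continuous linear complete isometry
$\cE:\prod_n\M_n\to\Hinf$ such that
\[
\lim_{r\nearrow1}\cE(Y)(rX^{(n)})=Y^{(n)}\qquad\text{for all $Y$ and $n$.}
\]
\end{theorem}

\begin{proof}
We use a weighted form of the recursion of Section~\ref{sec:main}. Let
$\mathcal I=\{(n,j):1\le j\le n\}$, and put
\[
W_{n,j}=z_2^{j-1}z_1z_2^{n-1}z_1,\qquad U_{n,j}=W_{n,j}z_2^{n-j}.
\]
No $W_\iota$ is a prefix of another, and the same then holds for the $U_\iota$.
Hence the rows $(W_\iota(Z))_\iota$ and $(U_\iota(Z))_\iota$ are contractions for
every $Z\in\B^d$. From \eqref{eq:cyclic},
\begin{equation}\label{eq:WU}
W_{m,j}(X^{(n)})=\delta_{mn}E_{jn},\qquad U_{m,j}(X^{(n)})=\delta_{mn}E_{jj}.
\end{equation}

Fix a unit vector $a\in\ell^2(\mathcal I)$ with positive entries, and let
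$M=I-aa^*$. For $Z\in\B^d$ define
\[
\Theta(Z)=(I\otimes M)\diag(U_\iota(Z)),\qquad
h(Z)=\sum_{l\ge0}\Theta(Z)^l(I\otimes a).
\]
The series converges because $\|\Theta(Z)\|\le\|Z\|<1$. The entries $h_\iota$ of
the column $h$ are nc functions, since pointwise limits of nc functions are nc
functions.

Let $y$ be a vector and $x=h(Z)y$. Then $x=y\otimes a+\Theta(Z)x$, and the two
summands are orthogonal. Moreover
$\Theta(Z)x=\sum_\iota(U_\iota(Z)\otimes I)(x_\iota\otimes Me_\iota)$, and
$\|Me_\iota\|^2=1-a_\iota^2$. As the row $(U_\iota(Z))$ is contractive,
\[
\|x\|^2\le\|y\|^2+\sum_\iota(1-a_\iota^2)\|x_\iota\|^2,
\quad\text{that is,}\quad\sum_\iota a_\iota^2\|x_\iota\|^2\le\|y\|^2 .
\]
So the functions $g_\iota=a_\iota h_\iota$ form a contractive column.

Now take $Z=rX^{(n)}$, $y=e_j$ and $\iota=(n,j)$. By \eqref{eq:WU},
$x=e_j\otimes u$, where $u=a+r^{2n}u_\iota Me_\iota$. Solving for $u_\iota$, we
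find
\[
g_\iota(rX^{(n)})e_j=\frac{a_\iota^2}{1-r^{2n}(1-a_\iota^2)}\,e_j
\longrightarrow e_j .
\]
Because the column is contractive, $g_{\iota'}(rX^{(n)})e_j\to0$ for
$\iota'\ne\iota$. Therefore $g_{n,j}(rX^{(n)})\to E_{jj}$. The functions
$f_{n,j}=z_2^{n-j}g_{n,j}$ again form a contractive column, and
$f_{n,j}(rX^{(n)})\to E_{nj}$.

Define
\[
\cE(Y)=\sum_{n\ge1}\sum_{i,j=1}^nW_{n,i}\,Y^{(n)}_{ij}\,f_{n,j}.
\]
At each $Z\in\B^d$ this is the product of a contractive row, the operator
$I\otimes\bigoplus_nY^{(n)}$, and a contractive column. So $\cE$ is completely
contractive, and $Y\mapsto\cE(Y)(Z)$ is weak-$*$ continuous. It follows that
$\cE$ is weak-$*$ continuous on bounded sets, and hence everywhere by the
Krein-\v Smulian theorem. By \eqref{eq:WU},
\[
\cE(Y)(rX^{(n)})\longrightarrow\sum_{i,j}Y^{(n)}_{ij}E_{in}E_{nj}=Y^{(n)}.
\]
This holds entrywise for matrices over $\prod_n\M_n$, so $\cE$ is a complete
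isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
The map which sends an operator on $\ell^2$ to the sequence of its upper left
$n\times n$ corners is a weak-$*$ continuous complete isometry into
$\prod_n\M_n$. Compose it with $\cE$. Every separable operator space embeds
completely isometrically in $B(\ell^2)$. For the last assertion, let $\varphi_j$
be the image of the matrix unit $E_{1j}$.
\end{proof}

\section{Further remarks on the exponent $1/4$}\label{sec:remarks}

The same exponent governs the growth of the row norm near the boundary.

\begin{proposition}
Let $d\ge2$ and $0\le r<1$. Let $C(r)$ be the supremum of $\|F_\row(Z)\|$ over
all $Z$ with $\|Z\|\le r$ and all finite tuples with $\|F_\col\|_\infty\le1$.
Then
\[
\tfrac14(1-r^2)^{-1/4}\le C(r)\le(1-r^2)^{-1/4}.
\]
\end{proposition}

\begin{proof}
The upper bound is in Lemma~\ref{lem:upper}. For the lower bound take
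$n=\lfloor(1-r)^{-1/2}\rfloor$ and the functions \eqref{eq:extremal}; when $n=1$
this is the constant $1$. They satisfy
\[
f_j(rX^{(n)})^*e_n=\frac{r^{n-j}}{1+(n-1)(1-r^n)}\,e_j .
\]
Since $1-r\le n^{-2}$, the denominator is at most $2$, and the numerator is at
least $1-(n-1)/n^2\ge3/4$. Hence $C(r)\ge\frac38\sqrt n$. Finally
$n\ge\frac12(1-r^2)^{-1/2}$ and $3/(8\sqrt2)>1/4$.
\end{proof}

We have not determined the best asymptotic constant in
Theorem~\ref{thm:main}(a). Taking $n\sim\sqrt{4k/5}$ in \eqref{eq:lower} gives
\[
\liminf_{k\to\infty}\ k^{-1/4}\sup_nC_{n,k}
\ge(4/5)^{1/4}\big(1-e^{-5/4}\big)^{1/2}>0.79,
\]
while the corresponding upper limit is at most $1$ by Lemma~\ref{lem:upper}. We
do not know whether the limit exists.

\begin{thebibliography}{BMV18}

\bibitem[AJP20]{AJP20}
M.~Augat, M.~T. Jury, and J.~E. Pascoe.
\newblock Effective noncommutative Nevanlinna-Pick interpolation in the row
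ball, and applications.
\newblock {\em arXiv:2005.07556}, 2020.

\bibitem[Ari94]{Ari94}
A.~Arias.
\newblock Completely bounded isomorphisms of operator algebras.
\newblock {\em arXiv:math/9402211}, 1994.

\bibitem[Ble12]{Ble12}
D.~P. Blecher.
\newblock Noncommutative peak interpolation revisited.
\newblock {\em arXiv:1211.5010}, 2012.

\bibitem[BMV18]{BMV18}
J.~A. Ball, G.~Marx, and V.~Vinnikov.
\newblock Interpolation and transfer-function realization for the noncommutative
Schur-Agler class.
\newblock {\em Oper. Theory Adv. Appl.}, 262:23--116, 2018.

\bibitem[Bol02]{Bol02}
V.~Bolotnikov.
\newblock A boundary Nevanlinna-Pick problem for a class of analytic
matrix-valued functions in the unit ball.
\newblock {\em Linear Algebra Appl.}, 346:239--260, 2002.

\bibitem[BP26]{BP26}
S.~Barik and S.~Panja.
\newblock Noncommutative commutant lifting, interpolation, and shift-invariant
subspaces.
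\newblock {\em arXiv:2609.11410}, 2026.

\bibitem[Coh06]{Coh06}
P.~M. Cohn.
\newblock {\em Free ideal rings and localization in general rings}.
\newblock Cambridge University Press, 2006.

\bibitem[DH20]{DH20}
K.~R. Davidson and M.~Hartz.
\newblock Interpolation and duality in algebras of multipliers on the ball.
\newblock {\em arXiv:2003.14341}, 2020.

\bibitem[DP99]{DP99}
K.~R. Davidson and D.~R. Pitts.
\newblock Invariant subspaces and hyper-reflexivity for free semigroup algebras.
\newblock {\em Proc. London Math. Soc.}, 78:401--430, 1999.

\bibitem[Har23]{Har23}
M.~Hartz.
\newblock Every complete Pick space satisfies the column-row property.
\newblock {\em Acta Math.}, 231, 2023. arXiv:2005.09614.

\bibitem[JMS20]{JMS20}
M.~T. Jury, R.~T.~W. Martin, and E.~Shamovich.
\newblock Non-commutative rational functions in the full Fock space.
\newblock {\em arXiv:2010.06585}, 2020.

\bibitem[JMS22]{JMS22}
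M.~T. Jury, R.~T.~W. Martin, and E.~Shamovich.
\newblock Non-commutative rational Clark measures.
\newblock {\em arXiv:2201.08045}, 2022.

\bibitem[MS23]{MS23}
R.~T.~W. Martin and E.~Shamovich.
\newblock Rational Cuntz states peak on the free disk algebra.
\newblock {\em arXiv:2307.00508}, 2023.

\bibitem[Pas19]{Pas19}
J.~E. Pascoe.
\newblock An elementary method to compute the algebra generated by some given
matrices and its dimension.
\newblock {\em Linear Algebra Appl.}, 571:132--142, 2019.

\bibitem[Pau02]{Pau02}
V.~Paulsen.
\newblock {\em Completely bounded maps and operator algebras}.
\newblock Cambridge University Press, 2002.

\bibitem[Pop06]{Pop06}
G.~Popescu.
\newblock Free holomorphic functions on the unit ball of $B(H)^n$.
\newblock {\em J. Funct. Anal.}, 241:268--333, 2006.

\bibitem[Sar98]{Sar98}
D.~Sarason.
\newblock Nevanlinna-Pick interpolation with boundary data.
\newblock {\em Integral Equations Operator Theory}, 30:231--250, 1998.

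\bibitem[SSS17]{SSS17}
G.~Salomon, O.~M. Shalit, and E.~Shamovich.
\newblock Algebras of bounded noncommutative analytic functions on subvarieties
of the noncommutative unit ball.
\newblock {\em arXiv:1702.03806}, 2017.

\end{thebibliography}

\end{document}
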